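\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
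\newcommand{\ov}{\overline}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Nilpotent decomposition over Krull domains]{Nilpotent decomposition over Krull domains and a blockwise Jespers--Sun theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group ring $RG$ has the nilpotent decomposition property (ND) if the Wedderburn components of each of its nilpotent elements lie in $RG$. For $R=\Z$, Janssens and Margolis determined when this happens, outside one family of metacyclic groups. We decide ND for every finite group over every Krull domain of characteristic zero, in particular over all rings of $S$-integers and of $p$-adic integers.

Over a discrete valuation ring, ND holds if and only if each block either has at most one matrix component or belongs to one of two explicit families, attached to $C_4\rtimes C_4$ and $C_4\rtimes C_8$. We deduce that, apart from these two groups, the conjecture of Jespers and Sun holds over every Noetherian domain of characteristic zero in which no prime divisor of $|G|$ is invertible.
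\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. The Jordan decomposition of a unit of $\Z G$ is computed in $\Q G$, and its two factors may have denominators. In studying the groups for which this never occurs, Hales, Passi and Wilson \cite{HPW} found a necessary condition that involves only nilpotent elements. It makes sense over any integral domain $R$ of characteristic zero, with field of fractions $K$. The ring $RG$ has the \emph{nilpotent decomposition property}, or \emph{ND}, if
\[
xe\in RG\quad\text{for every nilpotent $x\in RG$ and every central idempotent $e\in KG$.}
\]
A simple component $M_n(D)$ of $KG$, with $D$ a division algebra, is a \emph{matrix component} if $n\ge2$. A nilpotent element vanishes in all other components, so ND is automatic when there is at most one matrix component. Jespers and Sun proposed the converse over the integers.

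\begin{conjecture}[{\cite[Conjecture 1]{JS}}]\label{conj}
If $\Z G$ has ND, then $\Q G$ has at most one matrix component.
\end{conjecture}

For even $m$ write $C_4\rtimes C_m=\gen{a,b\mid a^4=b^m=1,\ a^b=a^{-1}}$. The main theorem of Janssens and Margolis \cite[Theorem 3.1]{JM} says that $C_4\rtimes C_8$ is a counterexample, and that any other counterexample is a group $C_p\rtimes C_{q^n}$, with $p\ne q$ primes, in which the action is neither trivial nor faithful. They leave this family open. In \cite[Section 4]{JM} they also formulate the obstruction to ND for other number rings and for $S$-arithmetic groups, and give conditions for it to be finite.

The proof in \cite{JM} starts from an observation of Liu and Passman \cite{LP1}. If $\Z G$ has ND, then $G$ has \emph{property SN}: for $N\unlhd G$ and $Y\le G$, either $N\le Y$ or $YN\unlhd G$. This is no longer true once a prime divisor of $|G|$ is inverted. For instance, $\Z[\frac12]S_4$ has ND, because the three matrix components of $\Q S_4$ lie in different $3$-blocks, but $S_4$ does not have SN. We show that separation by blocks is, with two families of exceptions, the only source of ND.

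\subsection*{The blockwise theorem}
Let $\HH=(-1,-1)_\Q$ be the rational quaternion algebra. A \emph{block} of $RG$ is a ring $RGb$, where $b$ is a primitive central idempotent of $RG$. Its matrix components are those of $KGb$.

\begin{definition}\label{def:exc}
\begin{enumerate}
\item The pair $(K,P)$ is \emph{exceptional} if either $P\cong C_4\rtimes C_4$ and $K$ splits $\HH$, or $P\cong C_4\rtimes C_8$ and $K$ does not split $\HH$.
\item A discrete valuation ring $R$ with maximal ideal $\pp$ is \emph{oddly ramified} if $2\in\pp$ and no $\rho\in R$ satisfies $\rho^2\equiv2\pmod{2\pp}$. If the residue field is perfect, this just means that the normalized valuation of $2$ is odd.
\item Suppose that $R$ is oddly ramified and $G=H\rtimes P$ with $|H|$ odd. Let $\theta$ be a $G$-invariant linear character of $H$ such that $(K(\theta),P)$ is exceptional, and let $e_\theta$ be the corresponding primitive central idempotent of $KH$. Then $RGe_\theta\cong R[\theta]P$ is called an \emph{exceptional block}.
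\end{enumerate}
\end{definition}

An exceptional block has exactly two matrix components. Recall that Krull domains include all integrally closed Noetherian domains, and that their localizations at primes of height one are discrete valuation rings.

\begin{maintheorem}\label{A}
Let $R$ be a Krull domain of characteristic zero and $G$ a finite group. Then $RG$ has ND if and only if, for every prime $\pp$ of height one containing $|G|$, each block of $R_\pp G$ has at most one matrix component or is exceptional.
\end{maintheorem}

The theorem applies, for example, to $\Z_{(p)}G$ and $\Z_pG$ for a single prime $p$. Its proof also shows that ND at $p$ forces $G/O_{p'}(G)$ to be a Frobenius group or a $p$-group from an explicit list; see Propositions \ref{list} and \ref{structure}.

\subsection*{The conjecture over other coefficient rings}
If no prime divisor of $|G|$ is invertible, the conditions at the different primes combine as follows.

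\begin{maintheorem}\label{B}
Let $R$ be a Noetherian domain or a Krull domain, of characteristic zero, in which no prime divisor of $|G|$ is invertible.
\begin{enumerate}
\item If $G$ is neither $C_4\rtimes C_4$ nor $C_4\rtimes C_8$, then $RG$ has ND if and only if $KG$ has at most one matrix component.
\item If $R$ is a Krull domain and $KG$ has more than one matrix component, then $RG$ has ND if and only if $(K,G)$ is exceptional and $R_\pp$ is oddly ramified for every prime $\pp$ of height one containing $2$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{C}
Let $R$ be the ring of integers of a number field $K$. Then $RG$ has ND if and only if either $KG$ has at most one matrix component, or $(K,G)$ is exceptional and all primes of $K$ above $2$ have odd ramification index.
\end{maincorollary}

The case $K=\Q$ removes the excluded family from \cite[Theorem 3.1]{JM} and answers the question that closes that paper: $C_4\rtimes C_8$ is the only counterexample to Conjecture \ref{conj}. Over $\Z[\sqrt2]$ and $\Z[i]$ there is no counterexample. Over the Eisenstein integers there is again exactly one, but it is $C_4\rtimes C_4$.

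\subsection*{The method}
One way to disprove ND is to find nilpotent elements in different components whose sum is divisible by $p$. This idea is used with explicit elements in \cite{Liu} and \cite[Section 3.2]{JM}. In Section \ref{sec:local} we show that it suffices to find square-zero elements over the completion, and we construct such elements as matrix coefficients of lattices. Section \ref{sec:p} treats $p$-groups. Section \ref{sec:blocks} treats arbitrary groups by means of projective modules and Amitsur's description of the finite subgroups of division rings. The classifications in \cite{JM,JS,LP2} are not used.

\medskip
\noindent\underline{\it Conventions and notation.}
Groups are finite and coefficient domains have characteristic zero. For $Y\le G$ put $\wt Y=\sum_{y\in Y}y$ and $\wh Y=\wt Y/|Y|$; for $Y=\gen y$ we write $\wt y$ and $\wh y$. The centre of $G$ is $\ZZ(G)$, and $g^h=h^{-1}gh$. A \emph{Dedekind group} is one in which all subgroups are normal. Such a group is abelian or of the form $Q_8\times C_2^n\times A$ with $A$ abelian of odd order. A function $\lambda$ on $G$ is identified with the group ring element $\sum_g\lambda(g)g^{-1}$.

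\section{Nilpotent elements over a discrete valuation ring}\label{sec:local}

\subsection{Background and first reductions}

\begin{lemma}\label{change}
Suppose that $RG$ has ND.
\begin{enumerate}
\item $R[G/N]$ has ND for every $N\unlhd G$.
\item $(R\cap\Q)G$ has ND, and so does $R'G$ for every localization $R'$ of $R$.
\item If $R$ is Noetherian with integral closure $\wt R$, then $\wt RG$ has ND.
\end{enumerate}
Moreover, for any Krull domain $R$, the ring $RG$ has ND if and only if $R_\pp G$ has ND for all primes $\pp$ of height one containing $|G|$.
\end{lemma}

\begin{proof}
Identify $K[G/N]$ with $KG\wh N$. An element $x$ of this algebra belongs to $R[G/N]$ if and only if $|N|x\in RG$. This gives (1). The first part of (2) is clear, and the second follows by clearing denominators.

For (3), let $x\in\wt RG$ be nilpotent and let $R'$ be the finite $R$-algebra generated by its coefficients. Then $\mathfrak f=\{r\in K:rR'\subseteq R\}$ is a nonzero ideal of $R$. For $r\in\mathfrak f$ and $r'\in R'$ the element $rr'x\in RG$ is nilpotent, so $rr'xe\in RG$ for every central idempotent $e$. Hence each coefficient $c$ of $xe$ satisfies $c\mathfrak f\subseteq\mathfrak f$, and is integral over $R$.

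Finally, a Krull domain is the intersection of its localizations at primes of height one. If $|G|\notin\pp$, then all central idempotents of $KG$ lie in $R_\pp G$.
\end{proof}

\emph{From here to the end of Section \ref{sub:A}, $R$ is a discrete valuation ring with uniformizer $\pi$ and residue field $k$ of characteristic $p>0$.} The completions of $R$ and $K$ are denoted by $\OO$ and $F$.

The next lemma records what the arguments of \cite[Proposition 2.5]{LP1} and \cite[Corollaries 12 and 13]{HPW} give at one prime.

\begin{lemma}\label{SN}
Suppose that $RG$ has ND. Let $N\unlhd G$ and $Y\le G$ with $p\mid[N:N\cap Y]$. Then $YN\unlhd G$. If in addition $N\cap Y=1$, then $KY$ has no matrix component.
\end{lemma}

\begin{proof}
If $y\in Y$ and $y^g\notin YN$, then $x=(1-y)g\wt Y$ has square zero, while
$x\wh N=(1-y)g\wt{YN}/[N:N\cap Y]\notin RG$. If $N\cap Y=1$ and $x\in RY\setminus\pi RY$ is nilpotent, then again $x\wh N\notin RG$.
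\end{proof}

\begin{lemma}\label{indec}
Let $P$ be an abelian $p$-group, $Y\le P$, and $e\in KP(1-\wh Y)$ a nonzero idempotent. If $(1-y)e\in RP$ for all $y\in Y$, then $e=1-\wh Y$.
\end{lemma}

\begin{proof}
The elements $1-y$ generate the ideal $I=RP\cap KP(1-\wh Y)$, so $I=Ie\oplus I(1-e)$. But $I/\pi I$ embeds in $kP$, which has simple socle. Thus $I$ is indecomposable.
\end{proof}

\subsection{Passing to the completion}
Let $f$ be the sum of the identities of the matrix components of $KG$. Call $x\in FG$ \emph{admissible} if $x^2=0$ and $xf=x$. For a central idempotent $e\in KG$ put
\[
\NN(e)=\{x\bmod\pi:\ x\in\OO G\cap FGe\text{ is admissible}\}\subseteq kG .
\]
This set is closed under multiplication by scalars. Note that $f$ is defined over $K$: a division component of $KG$ contributes nothing, even if it splits over $F$.

\begin{proposition}\label{indep}
Suppose that $RG$ has ND. Let $e_1,\dots,e_m\in KG$ be pairwise orthogonal central idempotents and let $0\ne\xi_j\in\NN(e_j)$. Then $\xi_1,\dots,\xi_m$ are linearly independent over $k$.
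\end{proposition}

\begin{proof}
We first show that each admissible $x$ is a limit of nilpotent elements of $KG$. We may assume $x\in F\otimes_KA$, where $A=M_n(D)$ is a matrix component. Let $U\subseteq A$ be the space of strictly upper triangular matrices. The algebra $F\otimes A$ is a product of algebras $M_n(M_s(E))$ with $E$ a division algebra. In such a factor, $x$ has some rank $r\le ns/2$. There is a basis $v_1,\dots,v_{ns}$ of $E^{ns}$ with
\[
xv_j=0\quad(j\le ns-r),\qquad xv_{ns-r+j}=v_j\quad(1\le j\le r).
\]
As $n\ge2$, we have $ns-r\ge s$. So in this basis $x$ is strictly block upper triangular, with blocks of size $s$. Therefore $x=gug^{-1}$ with $g\in(F\otimes A)^\times$ and $u\in F\otimes U$. Approximating $g$ by units of $A$ and $u$ by elements of $U$ proves the claim.

Now $\OO G$ is open and closed in $FG$, and $\OO G\cap KG=RG$. Hence ND gives $xe_j\in\OO G$ for every admissible $x\in\OO G$. Suppose the $\xi_j$ are dependent. After omitting some and rescaling the rest, $\sum\xi_j=0$. Choose admissible lifts $x_j\in\OO G\cap FGe_j$. Then $x=\pi^{-1}\sum x_j\in\OO G$ is admissible, but $xe_j=\pi^{-1}x_j\notin\OO G$.
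\end{proof}

\subsection{Constructing square-zero elements}
If $V$ is a simple left $FG$-module, we let its division algebra of endomorphisms $D$ act on the right.

\begin{lemma}\label{coefficient}
Let $0\neq v\in V$, and let $\phi\colon V\to F$ be an $F$-linear map vanishing on $vD$. Then $\sum_g\phi(gv)g^{-1}$ has square zero and lies in the simple component of $FG$ belonging to $V$.
\end{lemma}

\begin{proof}
For $u\in V$ put $x_u=\sum_g\phi(gu)g^{-1}$. The map $u\mapsto x_u$ is a homomorphism of left $FG$-modules, so its image lies in the stated component. Also $u\mapsto x_uv$ is an endomorphism of $V$, say $x_uv=ud$ with $d\in D$. Suppose $d\ne0$ and take $u=vd^{-1}$. Then $x_uu=u$, so $x_u^2=x_{x_uu}=x_u\ne0$. The coefficient of $1$ in this idempotent is $\phi(u)=0$, so its trace in the regular representation is zero, which is impossible. Hence $d=0$ and $x_v^2=x_{x_vv}=0$.
\end{proof}

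\begin{lemma}\label{linear}
Let $G=N\rtimes X$, where $N$ is a $p$-group and $X$ a $p'$-group, and let $KGe$ be a matrix component. Then $\NN(e)$ contains a nonzero function $\lambda$ such that the maps $N\to k$, $n\mapsto\lambda(nx)$, for $x\in X$, are either all constant or all homomorphisms to $(k,+)$.

If $X=1$, then $\lambda$ can be taken to be a homomorphism. If moreover $g_0v\in vD$ for some $g_0\in G$ and some nonzero vector $v$ of a simple $FGe$-module, then one can also arrange $\lambda(g_0)=0$.
\end{lemma}

\begin{proof}
Let $V$ be a simple $FGe$-module and $0\ne v\in V$. Since $KGe$ is a matrix component, $\dim_DV\ge2$. Let $\Delta$ be the valuation ring of $D$, with maximal ideal $\mathfrak P$ and residue division ring $\ov\Delta$; see \cite[\S\S12--13]{Re}. The lattice $\Lambda=\sum_ggv\Delta$ is free over $\Delta$ of rank $\dim_DV$. Put $W=\Lambda/\Lambda\mathfrak P$ and let $w$ be the image of $v$. Then $W=\sum_ggw\ov\Delta$ has dimension at least two over $\ov\Delta$.

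If $0\ne u\in W$ and $\phi\colon W\to k$ is $k$-linear and vanishes on $u\ov\Delta$, then
\begin{equation}\label{eq:lift}
(g\mapsto\phi(gu))\in\NN(e).
\end{equation}
Indeed, a lift $u'\in\Lambda$ of $u$ is part of a $\Delta$-basis. So $\Lambda/u'\Delta$ is free over $\OO$, and $\phi$ lifts to an $\OO$-linear map $\Lambda\to\OO$ vanishing on $u'\Delta$. Now apply Lemma \ref{coefficient}.

Let $J$ be the nilpotent ideal of $kG$ generated by the elements $n-1$, $n\in N$. Suppose first that $gw\notin w\ov\Delta+JW$ for some $g$. Choose $\phi$ vanishing on this subspace but not on $gw$. Then \eqref{eq:lift}, with $u=w$, gives a nonzero function that is constant on the cosets of $N$.

Otherwise $W=w\ov\Delta\oplus JW$, so $JW\ne0$. By averaging over $X$, there is an $X$-stable complement $u\ov\Delta$ to $JW$. Since $JW\ne J^2W$, some $n_0\in N$ satisfies $(n_0-1)u\notin J^2W$. Choose $\phi$ vanishing on $u\ov\Delta\oplus J^2W$ but not on $(n_0-1)u$. The function in \eqref{eq:lift} is then nonzero and is given by $\lambda(nx)=\phi((n-1)xu)$. It is additive in $n$, because $nn'-1\equiv(n-1)+(n'-1)\pmod{J^2}$.

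If $X=1$, only the second case occurs and we can take $u=w$. If $g_0v=vd$, then $d$ has finite order and so lies in $\Delta$. Hence $g_0w\in w\ov\Delta$ and $\lambda(g_0)=0$.
\end{proof}

\begin{corollary}\label{two}
Suppose that $RG$ has ND.
\begin{enumerate}
\item If $G$ is a $p$-group generated by two elements, then $KG$ has at most two matrix components.
\item Let $G=N\rtimes X$ with $N$ an elementary abelian $p$-group and $X$ a $p'$-group. For $r$ prime to $p$, the automorphism $\sigma_r\colon nx\mapsto n^rx$ maps every matrix component of $KG$ to itself.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Lemma \ref{linear} with Proposition \ref{indep}. In (1), the space $\operatorname{Hom}(G,k)$ has dimension at most two. In (2), the function $\lambda\in\NN(e)$ is an eigenvector of $\sigma_r$, so it also belongs to $\NN(\sigma_r(e))$.
\end{proof}

\begin{lemma}\label{normalizer}
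Let $G$ be a $p$-group, let $Y$ be a subgroup whose normalizer $M$ has index $p$, and let $g\notin M$. If $N_0\le N_1$ are normal subgroups of $G$ with $N_0\le Y$ and $YN_1\unlhd G$, then $g\wt M\in\NN(\wh N_0-\wh N_1)$.

In particular, $RG$ does not have ND if there are subgroups $Y_1,Y_2$ with the same normalizer of index $p$, and $N\unlhd G$ with $N\le Y_1$ and $Y_2N\unlhd G$.
\end{lemma}

\begin{proof}
Choose $h\in Y^g\setminus Y$; then $h\in M$. The nonzero right ideal $(1-h)k[M/Y]$ contains the sum of the elements of $M/Y$. Thus $(1-h)u\wt Y\equiv\wt M\pmod\pi$ for some $u\in RM$. The element $x=g(1-h)u\wt Y$ has square zero, since $\wt Yg(1-h)=0$. Moreover $x\wh N_0=x$, and $x\wh N_1=0$ because $h$ lies in the normal subgroup $YN_1$. In the second assertion $g\wt M$ belongs to both $\NN(\wh N)$ and $\NN(1-\wh N)$, so Proposition \ref{indep} applies.
\end{proof}

\section{Groups of prime power order}\label{sec:p}

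The aim of this section is the following case of Theorem \ref{A}.

\begin{theorem}\label{pgroups}
Let $G$ be a $p$-group. Then $RG$ has ND if and only if either $KG$ has at most one matrix component, or $(K,G)$ is exceptional and $R$ is oddly ramified.
\end{theorem}

\subsection{The list of candidates}
The next proposition concerns rational coefficients and is in substance contained in \cite{JM,JS}. Section \ref{sec:local} allows a short independent proof.

\begin{proposition}\label{list}
Let $G$ be a $p$-group such that $\Z_{(p)}G$ has ND. Then one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is abelian or $G\cong Q_8\times C_2^n$ with $n\ge0$;
\item[(ii)] $|G'|=p$ and $\ZZ(G)$ is cyclic;
\item[(iii)] $G$ is one of $Q_8\times C_4$, $Q_8\times Q_8$, $Q_{16}$, $C_4\rtimes C_4$ and $C_4\rtimes C_8$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $R=\Z_{(p)}$. By induction and Lemma \ref{change}, all proper quotients of $G$ are on the list. We assume that $G$ is not Dedekind and write $Z=\ZZ(G)$. A $p$-subgroup of a division ring is cyclic or generalized quaternion. So a noncommutative component $\Q Ge$ is a matrix component if $p$ is odd, or if $Ge$ has a central element of order $4$.

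\smallskip\noindent
\emph{Case 1: some $h\notin Z$ has order $p$.}
Let $z\in Z$ have order $p$. By Lemma \ref{SN}, $N=\gen{h,z}$ is normal, so $[h,G]=\gen z$. As $z$ was arbitrary, $Z$ is cyclic. The group $C=C_G(h)=N_G(\gen h)$ has index $p$. Since $N$ lies in no cyclic subgroup, Lemma \ref{SN} also shows that $G/N$ is Dedekind. If $\ov G=G/\gen z$ is abelian, then (ii) holds. We assume it is not and derive a contradiction.

Suppose first that $G/N$ is abelian. Then $[C,G,C]=1$, so the three subgroups lemma gives $C'\le N\cap Z=\gen z$. Choose $y\in C$ whose image in $\ov G$ is not central. We have $[y^p,g]=[y,g]^p=1$ for all $g$, so $y^p\in Z$. The subgroup $Y=\gen{y,z}$ is normalized by $C$. If it were normal in $G$, then $[y,G]\le N\cap\gen{y^p,z}=\gen z$, contrary to the choice of $y$. Hence $Y$ and $\gen h$ both have normalizer $C$. This contradicts Lemma \ref{normalizer}, applied with the normal subgroup $\gen z$.

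Thus $p=2$, and $\ov G$ has a nonabelian Dedekind quotient by a subgroup of order $2$. From the list, either $\ov G$ has a direct factor $Q_8$ or $\ov G\cong C_4\rtimes C_4$. In the first case let $Q=\gen{a,b,z}$ be the preimage of this factor. Since $a^2\equiv b^2\equiv[a,b]$ modulo $\gen z$, these elements are central in $Q$, and $[a,b]^2=[a^2,b]=1$. So $Q'$ is a normal subgroup of $G$ of order $2$ different from $\gen z$, which is impossible.

In the second case lift the standard generators to $a,b\in G$. As $b^2\equiv(ab)^2$ modulo $\gen z$, the element $b^2$ is central. Since $Z$ is cyclic, $b^4=z$, and $G=\gen{a,b}$. The quotient $G/N$ is $Q_8$, so $h\equiv a^2b^2$ modulo $\gen z$, which gives $a^4=z$. Induce to $G$ a character of the abelian group $\gen{a,b^2}$ that is nontrivial on $z$. The result is irreducible and realized over $\Q(\zeta_8)$. It takes the value $\pm2i$ at $b^2$ and $\pm\sqrt{\pm2}$ at $a$, so its component is $M_2(\Q(\zeta_8))$. Now $b$ has an eigenvector in this component, and also in the component $M_2(\Q)$ of $G/\gen{b^2}\cong D_8$. Only one nonzero homomorphism $G\to\F_2$ vanishes on $b$. Lemma \ref{linear} therefore contradicts Proposition \ref{indep}.

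\smallskip\noindent
\emph{Case 2: all elements of order $p$ are central.}
Let $\Omega$ be the subgroup they generate. If $|\Omega|=p$, then $G$ is generalized quaternion. The only nonabelian dihedral group on the list is $D_8$, so $G\cong Q_{16}$. If $|\Omega|\ge p^3$, take a non-normal cyclic subgroup $Y$ and a subgroup $\gen{w,w'}\le\Omega$ of order $p^2$ meeting $Y$ trivially. Then $Y=Y\gen w\cap Y\gen{w'}$ is normal by Lemma \ref{SN}, a contradiction. So we may assume $|\Omega|=p^2$.

We claim that $G'\le\Omega$. Otherwise $G'$ contains an element of order $p^2$, which keeps its order in $p$ of the quotients $G/\gen w$ with $1\ne w\in\Omega$. By the list, $p=2$ and two of these quotients are $Q_{16}$. Then $G$ is a fibre product of two copies of $Q_{16}$ over $D_8$. Every automorphism of $D_8$ lifts to $Q_{16}$, so $G\cong Q_{16}\times C_2$. But its quotient $D_8\times C_2$ is not on the list. This proves the claim.

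If $p$ is odd, then $g\mapsto g^p$ is a homomorphism with kernel $\Omega$. Its image has index $p^2$, so $G$ is generated by two elements. At least $p\ge3$ of the quotients $G/\gen w$ are nonabelian, and each gives a matrix component in $\Q G(\wh w-\wh\Omega)$. This contradicts Corollary \ref{two}. Hence $p=2$, and all squares are central.

\smallskip\noindent
\emph{Case 2a: $G'=\gen z$ has order $2$.}
The commutator makes $V=G/Z$ a nonzero nondegenerate symplectic space over $\F_2$. Squaring induces a map $s\colon V\to Z/Z^2\cong C_2\times C_2$. It is nontrivial on every nonzero vector, since all involutions are central.

Suppose that $z=t^2$ with $t\in Z$. Then $s$ is an injective homomorphism, hence bijective. Thus $Z$ is the Frattini subgroup and $G$ is generated by two elements. If $\Omega\le Z^2$, then $Z$ contains $C_4\times C_4$, so the centre of $\Q G(1-\wh z)$ contains $\Q(i)^4$. This gives at least four matrix components, against Corollary \ref{two}. Otherwise choose $w\in\Omega\setminus Z^2$ and $y\notin Z$ with $y^2=w$. The subgroups $\gen y$ and $\gen{yt}$ do not contain $z$, so both have normalizer $C_G(y)$. This contradicts Lemma \ref{normalizer} with $N=\gen w$.

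So $z\notin Z^2$, and $Z=\gen z\times\gen c$ with $c\ne1$. Modulo $z$, the map $s$ is a homomorphism to $C_2$. On its kernel $V_0$, the map $s$ is an anisotropic quadratic form over $\F_2$. Therefore $\dim V_0\le2$, and $\dim V=2$. We can choose $a,b$ generating $G$ modulo $Z$ such that $a^2=z$ and either $b^2=z$ or $b^2\notin Z^2\gen z$.

In the first case $G=Q_8\times\gen c$. If $c$ has order $8$, then Lemma \ref{normalizer} applies to $\gen{ac^2}$, $\gen{ac}$ and $N=\gen{zc^4}$. Larger orders are excluded by passing to a quotient. So $G\cong Q_8\times C_4$. In the second case $Z=\gen z\times\gen{b^2}$ and $G=\gen a\rtimes\gen b$. If $b$ has order at least $16$, there are three matrix components, in which $z$ maps to $-1$ and $b^2$ has order $1$, $4$ and $8$. By Corollary \ref{two}, $b$ has order $4$ or $8$.

\smallskip\noindent
\emph{Case 2b: $G'=\Omega=\{1,w_1,w_2,w_3\}$.}
Since $G'$ is central and not cyclic, the minimal number $d$ of generators of $G$ is at least $3$. Each $G_j=G/\gen{w_j}$ also needs $d$ generators, and $|G_j'|=2$. So $G_j$ is $Q_8\times C_2^{d-2}$, or $Q_8\times C_4$, or of type (ii).

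Suppose $Z\ne\Omega$, say $t^2=w_1$ with $t\in Z$. In $G_2$ and $G_3$ the nontrivial commutator is the square of a central element, so both are of type (ii). Let $T=\{g:g^2\in\Omega\}$, so that $T/\Omega\cong C_2^d$. Squaring defines an anisotropic quadratic form $T/\gen t\Omega\to\Omega/\gen{w_1}$. Hence $d=3$ and $T=\gen{a,b,t}\Omega$ with $[a,b]\notin\gen{w_1}$, say $[a,b]=w_2$. Then $T/\gen{w_2}$ is an abelian subgroup of $G_2$ of rank at least $3$. But $G_2/\ZZ(G_2)$ is a symplectic space of dimension at most $3$, hence a plane, and $\ZZ(G_2)$ is cyclic. So the abelian subgroups of $G_2$ have rank at most $2$, a contradiction.

Thus $Z=\Omega$ and $V=G/\Omega\cong\F_2^d$. Squaring in $G_j$ defines a quadratic form $q_j$ on $V$, with polar form $\beta_j$. Each nonzero vector is a zero of exactly one $q_j$. By the Chevalley--Warning theorem, $d\le4$. Since $G_j/G_j'$ is elementary abelian, $G_j\not\cong Q_8\times C_4$. If $G_j$ is Dedekind, then $q_j$ has $2^{d-2}-1$ nonzero zeros. If $G_j$ is of type (ii), then $q_j$ is nonsingular. It has $3$ nonzero zeros when $d=3$, and $5$ or $9$ when $d=4$. For $G_j$ of type (ii) put
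\[
A_j=\{\beta_j(v,\cdot):v\ne0,\ q_j(v)=0\}\subseteq V^*\setminus\{0\}.
\]
Lemma \ref{normalizer}, applied to the subgroups $\gen y$ with $y^2=w_j$, gives $A_j\subseteq\NN(\wh w_j-\wh\Omega)$.

If $d=3$, the numbers of nonzero zeros are $1,3,3$. For two indices $j$ the set $A_j\cup\{0\}$ is then a plane in $V^*$, namely the annihilator of the radical of $\beta_j$. These planes meet nontrivially, against Proposition \ref{indep}.

If $d=4$, the numbers are $5,5,5$ or $3,3,9$. In the first case the sets $A_j$ are disjoint by Proposition \ref{indep}, so they partition the $15$ points of the projective space of $V^*$. At most $3\binom52=30$ of its $35$ lines contain two points of one $A_j$. Some line therefore meets all three sets, again against Proposition \ref{indep}. In the second case, say $G_1\cong G_2\cong Q_8\times C_2^2$. For $j=1,2$, the kernel of the projection $G\to G_j\to Q_8$ meets $\Omega$ in $\gen{w_j}$ and maps to the zero set of $q_j$ in $V$. The two kernels intersect trivially. As $|G|=64$, we get $G\cong Q_8\times Q_8$.
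\end{proof}

\subsection{The two exceptional groups}
Let $p=2$. The ring $R$ fails to be oddly ramified exactly when $2=u\pi^{2j}$ for some $j$ and some unit $u$ whose residue is a square. So being oddly ramified is unaffected by completion, and by unramified extensions with separable residue field extension. For an oddly ramified ring we have:
\begin{equation}\label{eq:odd}
\text{if $\delta\in F$ and $\delta^2/2\in\OO$, then the residue of $\delta^2/2$ is not a nonzero square.}
\end{equation}

\begin{proposition}\label{exceptions}
Theorem \ref{pgroups} holds for $G=C_4\rtimes C_4$ and $G=C_4\rtimes C_8$.
\end{proposition}

\begin{proof}
Put $c=b^2$ and $Z=\ZZ(G)=\gen{a^2,c}$. Let $e_+$, $e_-$ and, if $|G|=32$, $e_i$ be the primitive idempotents of $\Q Z$ on which $a^2=-1$ and, respectively, $c=1$, $c=-1$ and $c^2=-1$. The noncommutative part of $KG$ consists of
\[
KGe_+\cong M_2(K),\qquad KGe_-\cong K\otimes\HH,\qquad KGe_i\cong M_2(K\otimes\Q(i)).
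\]
So $KG$ has exactly two matrix components if and only if $(K,G)$ is exceptional. By Corollary \ref{two} we may assume that this is the case. The matrix components then belong to $e_+$ and $e'$, where $e'=e_-$ if $|G|=16$ and $e'=e_i$ if $|G|=32$.

We claim that ND is equivalent to $\NN(e_+)\cap\NN(e')=\{0\}$. One direction is Proposition \ref{indep}. If ND fails, there is a nilpotent $x=xe_++xe'\in RG$ with $xe_+\notin RG$. Both summands have square zero. Choose $m\ge1$ with $\pi^mxe_+\in RG\setminus\pi RG$. Then $\pi^mxe_+$ and $-\pi^mxe'$ have the same nonzero reduction, proving the claim.

The ring $\OO G$ is free over $\OO Z$ with basis $1,a,b,ab$. In a quaternion algebra the square-zero elements are the pure quaternions of norm zero. Hence for $e\in\{e_+,e_-,e_i\}$ the square-zero elements of $\OO G\cap FGe$ are
\begin{equation}\label{eq:conic}
u_e(Aa+Bb+Cab)\qquad\text{with}\quad A^2=c(B^2+C^2).
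\end{equation}
For $e=e_\pm$ we have here $A,B,C\in\OO$, $c=\pm1$ and $u_e=|Z|e\equiv\wt Z\pmod 2$. For $e=e_i$ we have $A,B,C\in S=\OO[c]/(c^2+1)$ and $u_e=(1-a^2)(1-c^2)$. In $S$ we write $i$ for $c$ and put $\varpi=1+i$, so that $\varpi u_e\equiv\wt Z\pmod2$.

For $\beta,\gamma\in k$ let
\[
\xi(\beta,\gamma)=\wt Z\,\bigl((\beta+\gamma)a+\beta b+\gamma ab\bigr)\in kG.
\]
For $e=e_\pm$, equation \eqref{eq:conic} forces $\delta=A-B-C\in\pi\OO$. So the element reduces to $\xi(\beta,\gamma)$, where $\beta,\gamma$ are the residues of $B,C$. In terms of $\delta$ the equations are
\begin{align}
\delta^2/2+\delta(B+C)+BC&=0&&\text{for }e_+,\label{eq:plus}\\
\delta^2/2+\delta(B+C)+B^2+BC+C^2&=0&&\text{for }e_-.\label{eq:minus}
\end{align}

Suppose that $R$ is not oddly ramified. Take $\delta\in\pi\OO$ with $\delta^2/2\equiv1\pmod\pi$, and $B=1$. The two equations reduce to $C+1=0$ and $C^2+C=0$. By Hensel's lemma each has a solution $C\equiv1$. For $e_i$ take $(A,B,C)=(0,1+i,1-i)$. In all cases the reduction is $\xi(1,1)$, so ND fails.

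Now let $R$ be oddly ramified, and suppose that $0\ne\xi(\beta,\gamma)\in\NN(e_+)\cap\NN(e')$. By \eqref{eq:plus}, $\beta\gamma$ is the residue of $\delta^2/2$ for some $\delta\in\pi\OO$. So $\beta\ne\gamma$ by \eqref{eq:odd}. If $e'=e_-$, then \eqref{eq:minus} gives $\delta'\in\pi\OO$ such that $\delta'^2/2$ has residue $\beta^2+\beta\gamma+\gamma^2$. Then $(\delta+\delta')^2/2$ has residue $(\beta+\gamma)^2$, contradicting \eqref{eq:odd}.

Let $e'=e_i$ and let $v$ be the valuation of $F$. For $x,y\in F$, not both zero, the norm $\Nm(x+y\varpi)=x^2+2xy+2y^2$ has valuation $\min\{v(x^2),v(2y^2)\}$. Indeed, the middle term has larger valuation than this minimum, and \eqref{eq:odd} excludes cancellation between the other two. Hence $F\otimes S$ is a field, and the extension of $v$ to it satisfies
\[
v(x+y\varpi)=\min\{v(x),\,v(y)+v(\varpi)\},\qquad v(\varpi)=v(2)/2.
\]
By assumption \eqref{eq:conic} has a solution with $B\equiv\beta\varpi$ and $C\equiv\gamma\varpi$ modulo $\pi S$. Then $v(C)>0$. Also $s=B+iC\equiv(\beta+\gamma)\varpi\pmod{\pi S}$, so $v(s)\le v(\varpi)$. The equation can be written as
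\[
(A/s)^2=i+2C/s,\qquad\text{where }v(2C/s)>v(\varpi).
\]
Thus $\eta=A/s-1$ is integral, and $\eta^2=(i-1)+2C/s-2\eta=(i-1)(1+\mu)$ with $v(\mu)>0$. Taking norms gives $\Nm(\eta)^2/2\equiv1\pmod\pi$, contradicting \eqref{eq:odd}.
\end{proof}

\subsection{The remaining groups}

\begin{proof}[Proof of Theorem \ref{pgroups}]
By Proposition \ref{exceptions} we may assume that $G$ is not one of the two groups treated there. Suppose that $RG$ has ND. We must show that $KG$ has at most one matrix component. Since $R\cap\Q=\Z_{(p)}$, the group $G$ is listed in Proposition \ref{list}. There is nothing to prove for abelian groups or for $Q_8$.

Let $G=Q_8\times T$, where $T$ is $C_2^n$ with $n\ge1$, $C_4$ or $Q_8$. By Lemma \ref{SN}, $K$ does not split $\HH$; in particular $i\notin K$. In the first case there is no matrix component. In the other two the only one is $M_2(K(i))$ or $M_4(K)$, respectively.

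Let $G\not\cong Q_8$ be of type (ii), with $G'=\gen z$ and centre $Z$. Then $G$ has more than one subgroup of order $p$, so there are $h\notin Z$ of order $p$ and $g\in G$ with $h^g=hz$. The element $(1-h)g\wt h=g(1-z)\wt h$ is nilpotent. The noncentral conjugacy classes are cosets of $\gen z$, so every central idempotent $e$ of $KG(1-\wh z)$ lies in $KZ$. Now ND gives $(1-z)e\in RZ$. By Lemma \ref{indec}, the noncommutative part $KG(1-\wh z)$ is simple.

Finally let $G=Q_{16}=\gen{a,b\mid a^8=1,\ b^2=a^4,\ a^b=a^{-1}}$ and $z=a^4$. The algebra $KG\wh z\cong KD_8$ has one matrix component. The algebra $KG(1-\wh z)\cong K\otimes\Q(\sqrt2)\otimes\HH$ is simple or a product of two isomorphic simple algebras. Suppose that its simple factors are matrix components. Using $\sqrt{-15}\in\Z_2\subseteq\OO$, put
\[
s=a+a^3,\qquad u=(1+s)(1+2a^2),\qquad x=(1-z)\,s\,(\sqrt{-15}+ub).
\]
Modulo $1+z$ we have $s^2=-2$, $s^b=-s$, $uu^b=15$ and $b^2=-1$. It follows that $x^2=0$, so $x$ is admissible. Modulo $2$ we have $x\equiv(1+z)s(1+b)=a\wt M$, where $M=\gen{a^2,b}=N_G(\gen b)$. But $a\wt M\in\NN(\wh z)$ by Lemma \ref{normalizer}. This contradicts Proposition \ref{indep}.
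\end{proof}

\section{Blocks and the Jespers--Sun conjecture}\label{sec:blocks}

\subsection{Background on blocks and division components}
Characters take values in an algebraic closure $\ov K$ of $K$, embedded in an algebraic closure of $F$. We call $\chi\in\Irr(G)$ a \emph{matrix character} if its simple component in $KG$ is a matrix component, and a \emph{division character} otherwise. We use the following standard facts on $p$-blocks; see \cite[Chapters 3, 4, 6, 8 and 9]{Nav}.

\begin{enumerate}
\item[(B1)] The group $\Gal(\ov K/K)$ permutes the $p$-blocks, and its orbits correspond to the blocks of $RG$. So a block of $RG$ has two distinct matrix components if and only if one of its $p$-blocks contains two matrix characters that are not conjugate over $K$.
\item[(B2)] Let $Y$ be a normal $p'$-subgroup. The irreducible ordinary and Brauer characters of a $p$-block all lie over one $G$-orbit in $\Irr(Y)$. If $G/Y$ is a $p$-group, there is exactly one $p$-block, and exactly one irreducible Brauer character, over each orbit.
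\item[(B3)] The kernels of the irreducible Brauer characters of the principal $p$-block intersect in $O_{p',p}(G)$.
\item[(B4)] A group with a self-centralizing normal $p$-subgroup has only one $p$-block.
\end{enumerate}

If $\chi$ is a division character, then $G/\ker\chi$ embeds in a division ring. We need one consequence of Amitsur's classification \cite{Am}, which can be read off from \cite[Theorem 2.1.4]{SW}.

\begin{theorem}[Amitsur]\label{amitsur}
A finite multiplicative subgroup of a division ring of characteristic zero has nilpotent derived subgroup, or is the binary octahedral group, or is $\SL_2(5)$.
\end{theorem}

\subsection{Consequences of ND at one prime}

\begin{lemma}\label{brauer}
Suppose that $RG$ has ND, and let $\varphi$ be a nonlinear irreducible Brauer character.
\begin{enumerate}
\item Any two matrix characters having $\varphi$ as a constituent are conjugate over $K$.
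\item If the $p$-block of $\varphi$ has positive defect, then $\varphi$ is a constituent of a division character.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Schur indices are trivial in characteristic $p$. So the simple quotient algebra of $kG$ belonging to $\varphi$ is a ring of $\varphi(1)\times\varphi(1)$ matrices over a field. Lift two of its diagonal matrix units to orthogonal primitive idempotents $\epsilon,\epsilon'\in\OO G$. The socle $S$ of $kG\epsilon$ is simple and isomorphic to its head, so we can fix $0\ne\xi\in\epsilon'S$.

Let $KGe$ be the component of a matrix character having $\varphi$ as a constituent. Then $\epsilon e\ne0$. Hence $\OO G\epsilon\cap FGe$ is a nonzero pure sublattice of $\OO G\epsilon$, and its reduction, being a nonzero submodule, contains $S$. Lift $\xi$ to an element $x$ of this sublattice. Then $\epsilon'x$ also lifts $\xi$, and it has square zero because $\epsilon\epsilon'=0$. So $\xi\in\NN(e)$. By Proposition \ref{indep} there is at most one such $e$.

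(2) Otherwise (1) shows that the projective indecomposable character $\Phi$ of $\varphi$ is a sum of $m\ge1$ Galois conjugates of one character $\chi$, with repetitions allowed. The restriction of $\Phi$ to a Sylow $p$-subgroup $P$ is a multiple of the regular character. Therefore
\[
m\chi(1)/|P|=[\Phi_P,1_P]=m[\chi_P,1_P].
\]
So $|P|$ divides $\chi(1)$, and the block has defect zero.
\end{proof}

The group-theoretic part of the next proof is modelled on the treatment of solvable groups with SN in \cite{LP2} and \cite[Section 2.3]{JM}.

\begin{proposition}\label{structure}
Suppose that $RG$ has ND. Then $G/O_{p'}(G)$ is either a $p$-group, or a Frobenius group $N\rtimes L$ whose kernel $N$ is an elementary abelian $p$-group and a minimal normal subgroup. In the second case $L\times\Gal(\ov K/K)$ is transitive on $\Irr(N)\setminus\{1\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{change} we may assume $O_{p'}(G)=1\ne G$. Let $N$ be a minimal normal subgroup. Its order is divisible by $p$. Suppose that $N$ is nonabelian. By (B3), the principal block has an irreducible Brauer character that is nontrivial on $N$, and hence nonlinear. By Lemma \ref{brauer}, some division character is nontrivial on $N$. So $N$ embeds in a division ring, contradicting Theorem \ref{amitsur}. Thus $N$ is an elementary abelian $p$-group.

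By Lemma \ref{SN}, the Sylow $q$-subgroups of $G/N$ are normal for all $q\ne p$. So $G/N$ has a normal Hall $p'$-subgroup. By the Schur--Zassenhaus theorem it equals $LN/N$ for a $p'$-subgroup $L$. If $L=1$, then $G$ is a $p$-group. Assume $L\ne1$. The subgroup $C_N(L)=N\cap\ZZ(LN)$ is normal in $G$. It is not $N$, since $O_{p'}(G)=1$, so it is trivial. The Frattini argument gives $G=N\rtimes M$ with $M=N_G(L)$, and $M$ is Dedekind by Lemma \ref{SN}.

The subgroup $C=C_M(N)$ is normal in $G$. If $p$ divides $|C|$, then $LC\unlhd G$ by Lemma \ref{SN}. As $LC\cap N=1$, this would force $[N,L]=1$. Hence $C\le O_{p'}(G)=1$. For $1\ne y\in M$, the proper subgroup $C_N(y)$ of $N$ is $M$-invariant because $\gen y\unlhd M$, so it is trivial. Thus $G$ is a Frobenius group and $M=L$.

Let $e\in KN$ be the central idempotent of $KG$ given by one orbit on $\Irr(N)\setminus\{1\}$. Fix $1\ne y\in L$. For $g\in N$, apply ND to the nilpotent element $(1-y)g\wt L=g(1-g^{-1}ygy^{-1})\wt L$. This gives $(1-g^{-1}ygy^{-1})e\in RN$. Since $C_N(y)=1$, the element $g^{-1}ygy^{-1}$ runs through all of $N$. Lemma \ref{indec} yields $e=1-\wh N$.
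\end{proof}

\subsection{Proof of the blockwise theorem}\label{sub:A}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{change} it suffices to treat the discrete valuation ring $R$. Clearly ND can be checked block by block, and it holds in a block with at most one matrix component.

Consider next a group $G=H\rtimes P$, with $H$ a $p'$-group and $P$ a $p$-group, and a $G$-invariant linear character $\theta$ of $H$. Then $G/\ker\theta\cong H/\ker\theta\times P$, so $RGe_\theta\cong R[\theta]P$. The ring $R[\theta]$ is a semilocal Dedekind domain, unramified over $R$ with separable residue field extensions. So $RGe_\theta$ is a block, and each localization of $R[\theta]$ at a maximal ideal is oddly ramified if and only if $R$ is. By Lemma \ref{change} and Theorem \ref{pgroups}, this block has ND if and only if it has at most one matrix component or is exceptional. In particular, the condition of the theorem is sufficient.

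Conversely, suppose that $RG$ has ND. Let $B$ be a $p$-block containing matrix characters $\chi_1,\chi_2$ that are not conjugate over $K$. By (B1), we must show that $B$ belongs to an exceptional block. By Lemma \ref{brauer},
\begin{equation}\label{eq:common}
\text{every common Brauer constituent of $\chi_1$ and $\chi_2$ is linear.}
\end{equation}
Put $H=O_{p'}(G)$ and let $P$ be a Sylow $p$-subgroup. If $G=HP$, then $B$ has a single irreducible Brauer character by (B2), and it is linear by \eqref{eq:common}. So $B$ lies over a $G$-invariant linear character of $H$, and the previous paragraph finishes the proof.

Otherwise $G/H=N\rtimes L$ is as in Proposition \ref{structure}, and we derive a contradiction. Let $M$ be the normal closure of $P$ and put $H_1=M\cap H$. Since $HP\unlhd G$, we have $M=H_1P$ and $G=HN_G(P)$. From $N=[N,L]$ we obtain $P=[P,N_G(P)]$, and hence $M\le G'$.

\smallskip\noindent
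\emph{Case 1: $B$ does not lie over the trivial character of $H_1$.}
As $H_1\le G'$, all irreducible Brauer characters of $B$ are nonlinear. The defect of $B$ is positive, since $\chi_1\ne\chi_2$. By Lemma \ref{brauer}, $B$ contains a division character $\chi$. Put $\ov G=G/\ker\chi$. The image $\ov M$ of $M$ is generated by $p$-elements and contains the nontrivial $p'$-group $\ov H_1$. So $\ov M$ is not nilpotent, and neither is $\ov G{}'$. Moreover $\ov G$ is $p$-solvable, with nontrivial abelian Sylow $p$-subgroups. By Theorem \ref{amitsur}, $\ov G$ is the binary octahedral group and $p=3$.

Every nontrivial normal subgroup of $G/H$ contains $N$. Since $p$ divides $|\ov G|$, it follows that $\ker\chi\le H$. Apply (B2) to $\ker\chi$ and to the preimage of $\ZZ(\ov G)$. It shows that all characters in $B$ are faithful characters of $\ov G$. There are three of these, of degrees $2$, $2$ and $4$. In the representation of degree $4$, an element $t$ of order $3$ has a fixed space of dimension $2$. So $\wh t$ gives a nontrivial idempotent there, and therefore $\chi(1)=2$. Both characters of degree $2$ have simple component isomorphic to $K(\sqrt2)\otimes\HH$, so both are division characters. Thus $B$ has at most one matrix character, a contradiction.

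\smallskip\noindent
\emph{Case 2: $B$ lies over the trivial character of $H_1$.}
Passing to $G/H_1$, we may assume that $P$ is normal, and we identify it with $N$. Then $G=N\rtimes X$ for a $p'$-group $X$ with $C_X(N)=H$ and $X/H\cong L$. By Lemma \ref{SN}, $KX$ has no matrix component, so $\chi_1$ and $\chi_2$ are nontrivial on $N$. By Clifford theory,
\[
\chi_j=(\nu_j\times\theta_j)^G,\qquad 1\ne\nu_j\in\Irr(N),\quad\theta_j\in\Irr(H).
\]
By (B2) we may take $\theta_1=\theta_2=\theta$. Both $\chi_j$ then restrict to $\theta^X$ on $X$. The irreducible Brauer characters of $G$ are the irreducible characters of $X$, so the constituents of $\theta^X$ are linear by \eqref{eq:common}. In particular $\theta$ is $X$-invariant. By the transitivity in Proposition \ref{structure} we may now also take $\nu_2=\nu_1^r$ with $r$ prime to $p$. Then $\chi_2=\chi_1\circ\sigma_r$, and Corollary \ref{two} shows that $\chi_1$ and $\chi_2$ belong to the same component of $KG$. This is the required contradiction.
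\end{proof}

\subsection{Combining the primes}

\begin{proof}[Proof of Theorem \ref{B}]
The stated conditions imply ND by Theorem \ref{pgroups} and Lemma \ref{change}. Conversely, suppose that $RG$ has ND. The integral closure of a Noetherian domain is a Krull domain by the Mori--Nagata theorem \cite[Theorem 33.10]{Nag}, and a nonunit remains a nonunit in it. By Lemma \ref{change} we may thus assume that $R$ is a Krull domain. Every prime divisor $p$ of $|G|$ lies in a prime $\pp$ of height one, and $R_\pp G$ has ND.

If $G$ is a $p$-group, we are done by Theorem \ref{pgroups}. Assume that $|G|$ is not a prime power. We show that $KG$ has at most one matrix component. Lemma \ref{SN}, applied at all primes, shows that $G$ has SN. In particular, if $G$ has a normal $p$-complement, then its Sylow $p$-subgroups are Dedekind. Hence there are no exceptional blocks, and Theorem \ref{A} gives:
\begin{equation}\label{eq:allp}
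\text{for every $p$, matrix characters in the same $p$-block are conjugate over $K$.}
\end{equation}

If $G$ is nilpotent, it is therefore Dedekind, and we may assume $G=Q_8\times A$ with $A$ abelian. The nonlinear irreducible characters are $\psi\times\mu$, where $\psi(1)=2$ and $\mu\in\Irr(A)$. Such a character is a matrix character if and only if $K(\mu)$ splits $\HH$. Fix $\mu_0\in\Irr(A)$ of maximal order. Starting from a matrix character $\psi\times\mu$, replace the primary parts of $\mu$ by those of $\mu_0$, one prime at a time. The step at $p$ stays within a $p$-block and can only enlarge $K(\mu)$. By \eqref{eq:allp}, every matrix character is conjugate to $\psi\times\mu_0$.

If $G$ is not nilpotent, choose $p$ such that $G$ has no normal $p$-complement. Put $H=O_{p'}(G)$, so that $G/H=N\rtimes L$ is as in Proposition \ref{structure}. If $H=1$, we conclude by (B4) and \eqref{eq:allp}. Let $H\ne1$. If $q\ne p$ and $y\notin H$ is a $q$-element, then $\gen yH$ is not normal, so SN gives $H\le\gen y$. Thus $H$ and $L$ are $q$-groups for one prime $q$, and all $q$-elements centralize $H$. These elements generate $G$, because $N=[N,L]$. So $H$ is central and $G\cong N\rtimes X$ with $X$ a $q$-group. By Lemma \ref{SN}, matrix characters are nontrivial on $N$. Fix $1\ne\nu\in\Irr(N)$. By Proposition \ref{structure}, every matrix character has a conjugate over $K$ that lies over $\nu$. By (B2), the characters over $\nu$ form a single $q$-block, and \eqref{eq:allp} completes the proof.
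\end{proof}

Corollary \ref{C} is the special case of Theorem \ref{B} in which $R$ is a ring of algebraic integers.

\section{Concluding remarks}

The hypotheses on the coefficient ring cannot simply be omitted.

\begin{example}
Theorem \ref{B} fails for arbitrary domains. Let $R=\Z+t\,\Q(i)[t]$ and $G=Q_8\times C_2$. Then $2$ is not a unit of $R$, and $KG$ has two matrix components. Since $\Q G$ has no nonzero nilpotent elements, every nilpotent element of $RG$ has its coefficients in $t\,\Q(i)[t]$. The central idempotents of $KG$ are rational, so $RG$ has ND.
\end{example}

\begin{example}
Theorem \ref{A} fails for Noetherian domains that are not integrally closed. Let $R=\Q+t\,\Q(\zeta_{28})[[t]]$, a one-dimensional local Noetherian domain, and $G=Q_8\times C_7$. Since $2$ has odd order modulo $7$, the algebra $\Q G$ has no nonzero nilpotent elements. As before, $RG$ has ND. But its block $R\otimes\Q(\zeta_7)\otimes\HH$ has six matrix components, so ND no longer forces matrix components into different blocks. Nor is it enough to consider primes containing $|G|$. Indeed, let $G=S_3\times C_7$, whose order is a unit of $R$. If $0\ne x\in\Z S_3$ is nilpotent and $e\in KC_7$ is the idempotent of a faithful character, then $xe\notin RG$.
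\end{example}

By \cite[Corollary 3.2]{JM}, whether $\Z G$ has ND depends only on the algebra $\Q G$. This does not extend to other number fields.

\begin{example}
Let $K=\Q(\zeta_3)$ and $R=\Z[\zeta_3]$. The group $C_4\rtimes C_4$ and the nonabelian group $(C_2\times C_2)\rtimes C_4$ both have group algebra $K^4\times K(i)^2\times M_2(K)^2$. By Corollary \ref{C}, the first has ND over $R$ and the second does not.
\end{example}

Theorem \ref{B} leaves one case undecided: the groups $C_4\rtimes C_4$ and $C_4\rtimes C_8$ over Noetherian domains that are not integrally closed. There Lemma \ref{change} shows that ND over the integral closure is necessary, but we give no criterion for sufficiency.

\end{document}
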